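\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ns}{N_0^{\textup{s}}}

\begin{document}

\baselineskip=17pt

\title[A short proof of the $2/3$ theorem for zeta zeros]{A short proof of the two-thirds theorem for simple zeros of the Riemann zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short unconditional proof of the following four bounds for the non-trivial zeros of the Riemann zeta function: at least $67.25\%$ are simple and on the critical line, at least $83.62\%$ are distinct, at least $88.76\%$ are simple or on the line, and the proportions of simple zeros and of zeros on the line have mean at least $83.62\%$. The first two are due to Claude, in work verified by Alp\"oge and Furman, and the last two to Lamzouri. We obtain the same constants from the analytic input that Lamzouri uses, namely the unconditional form of Montgomery's pair correlation theorem. The new observation is that Montgomery's weight $4/(4-z^2)$ is the square of a moment generating function. The weight can therefore be made part of the kernel, and there is no need to remove it or to smooth the test function. All four bounds then follow from one inequality, which we prove by expanding one square.
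\end{abstract}

\maketitle

\section{Introduction}

The Riemann hypothesis (RH) places every non-trivial zero $\rho=\beta+i\gamma$ of the zeta function on the critical line $\beta=1/2$, and it is also expected that every zero is simple. Let $N(T)$ be the number of zeros with $0<\gamma\leq T$, counted with multiplicity. By the Riemann--von Mangoldt formula \cite[Theorem 9.4]{Tit86},
\begin{equation}\label{Eq:RvM}
N(T)=\frac{T}{2\pi}\log T+O(T).
\end{equation}
Among these zeros, again counted with multiplicity, let $N_0(T)$ be the number on the critical line, $N_s(T)$ the number that are simple, $\Ns(T)$ the number with both properties, and $N_{s\cup0}(T)$ the number with at least one of them. Finally, let $N_d(T)$ be the number of distinct zeros with $0<\gamma\leq T$.

For a long time, the best unconditional lower bounds for $N_0(T)/N(T)$ came from mollifiers. Selberg \cite{Sel42} obtained a positive constant, Levinson \cite{Lev74} reached $1/3$, Conrey \cite{Con89} reached $2/5$, and Pratt, Robles, Zaharescu and Zeindler \cite{PRZZ20} passed $5/12$. In another direction, Montgomery \cite{Mo73} deduced from his pair correlation theorem that on RH at least $2/3$ of the zeros are simple. With a better test function, Montgomery and Taylor \cite{Mo75} replaced $2/3$ by
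$$
C_0:=\frac32-\frac1{\sqrt2}\cot\left(\frac1{\sqrt2}\right)=0.67250\ldots.
$$
Unconditional forms of the pair correlation theorem were later proved by Aryan \cite{Ary22} and by Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST24}. Their applications to counting zeros, in those papers and in \cite{BGST25}, still required a hypothesis on the real parts $\beta$.

In 2026, an argument found by Claude and verified by Alp\"oge and Furman \cite{AlFu26} removed all such hypotheses and gave the first two estimates below. Lamzouri \cite{Lam26} found a simpler proof and added the last two. Our aim is to give a considerably shorter proof of all four.

\begin{thm}[{\cite[Theorem 1.1]{Lam26}}]\label{Thm:Main}
Put
$$
C_1:=\frac{1+C_0}{2}=0.83625\ldots
\quad\text{and}\quad
C_2:=\frac{1+2\sqrt2+2C_0}{3+2\sqrt2}=0.88762\ldots.
$$
Then
\begin{align*}
\liminf_{T\to\infty}\frac{\Ns(T)}{N(T)}&\geq C_0, &
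\liminf_{T\to\infty}\frac{N_d(T)}{N(T)}&\geq C_1,\\
\liminf_{T\to\infty}\frac{N_{s\cup0}(T)}{N(T)}&\geq C_2, &
\liminf_{T\to\infty}\frac{N_s(T)+N_0(T)}{2N(T)}&\geq C_1.
\end{align*}
\end{thm}

\begin{rem}
As our proof has no approximation step, it shows that each ratio is at least the stated constant minus $O(1/\sqrt{\log T})$. Slightly larger constants have since been obtained by longer arguments \cite{Wan26b,CZ26,Kna26a,Kna26b}, and we do not recover these. A Lean proof of RH itself has also been reported (see \cite{Case26}). We have not examined it and use nothing from it.
\end{rem}

Let us compare our argument with the earlier ones. Lamzouri's proof has an analytic half, which evaluates a sum $\sum K(\rho-\rho')^2$ over pairs of zeros, and a Hilbert space half, which extracts counts of zeros from that sum. We keep this plan and its two external inputs, which are \eqref{Eq:RvM} and the pair correlation formula of \cite{BGST24}. Everything else is proved here.

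The pair correlation formula carries the weight $w(\rho-\rho')$, where $w(z)=4/(4-z^2)$. Lamzouri cancels it with a differential operator. This forces him to smooth the Montgomery--Taylor function, to apply the formula to two test functions, and to undo the smoothing by a limiting argument. Wang \cite{Wan26a} and Cobeli and Zaharescu \cite{CZ26} do the same. Ye \cite{Ye26}, who treats the first estimate, instead proves an unweighted formula by contour integration. We observe that $\sqrt w$ is the moment generating function of half the product of two independent standard Gaussians. Hence the weighted sum already has the form $\sum K(\rho-\rho')^2$ for a suitable kernel $K$, and all of these steps can be omitted. The Gaussian identity is classical \cite{Cra36}, but we have not seen it used in this problem.

In the Hilbert space half, Lamzouri builds an adapted orthonormal basis, splits the coefficients in Bessel's inequality into three ranges, and argues separately for each of the four estimates. The proofs in \cite{AlFu26,CZ26,Ye26} instead bound the number of positive eigenvalues of a Hermitian form and then establish a rank--trace inequality. We need only the one-line identity \eqref{Eq:Projection} and the inequality $\tr\big((A-B)^2\big)\geq0$ for two explicit self-adjoint operators $A$ and $B$. No basis or eigenvalue appears. In this half the ingredients come from earlier work, as detailed in Remark~\ref{Rem:Credit}, and our contribution is the shorter derivation.

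\section{The key proposition}

Write $z^*:=1-\overline z$ for the reflection of $z$ in the critical line. We call a finite multiset $\cZ$ in the strip $0\leq\re z\leq1$ \emph{symmetric} if $z$ and $z^*$ always have the same multiplicity in $\cZ$. Sums over $\cZ$ are taken with multiplicity. We call a function $K$ an \emph{admissible kernel} if
$$
K(z)=\E\big(e^{zX}\big)\qquad(|\re z|\leq1),
$$
where $X$ is a real random variable which has the same law as $-X$ and satisfies $\E(e^X)<\infty$. The expectation exists because $|e^{zX}|\leq e^X+e^{-X}$. Such a kernel is even, and $K(0)=1$.

Suppose for a moment that $\cZ$ lies on the critical line. Then every $K(z-s)$ is real, and as in \cite{Mo73} we may discard the terms with $z\neq s$ from $\sum_{z,s\in\cZ}K(z-s)^2$. In what remains, a simple point contributes $1$, and a point of multiplicity $m\geq2$ contributes $m^2\geq2tm-t^2$ for any real $t$. Off the line, the discarded terms need not be positive, or even real. The resulting bound nevertheless survives, provided that we treat a pair $\{z,z^*\}$ as a single multiple point.

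\begin{pro}\label{Pro:Key}
Let $K$ be an admissible kernel, and let $\cZ$ be a symmetric multiset with $N$ elements, of which exactly $n$ are simple and on the critical line. Let $\cZ'$ be the multiset of the other $N-n$ elements, and let $d$ be the number of distinct sets $\{z,z^*\}$ with $z\in\cZ'$. Then $S:=\sum_{z,s\in\cZ}K(z-s)^2$ is real, and for every $t\geq1$ we have
\begin{equation}\label{Eq:Key}
S\geq n+2t(N-n)-t^2d.
\end{equation}
\end{pro}

\begin{rem}\label{Rem:Credit}
The idea of counting zeros through the trace and the Hilbert--Schmidt norm of a Hermitian form comes from \cite{AlFu26}. The exponentials and the two nested subspaces used below are Lamzouri's \cite{Lam26}, as are the parameter $t$ and the later choice $t=2+\sqrt2$. The operator $A$ appears in \cite{Wan26a,CZ26,Ye26}, and Wang \cite{Wan26a} estimates its traces against projections onto such subspaces. Comparison with an auxiliary matrix occurs as a step in \cite{Kna26a,Ye26}. When $t\geq2$ and $X$ has a compactly supported density, \eqref{Eq:Key} also follows from the spectral inequality of \cite[Section 4]{CZ26}. It is essential for us that $X$ may be unbounded.
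\end{rem}

\begin{proof}[Proof of Proposition \ref{Pro:Key}]
For $z\in\cZ$ the random variable $e_z:=e^{(z-1/2)X}$ is square integrable. Let $H$ be the finite-dimensional complex space spanned by the $e_z$, with the inner product $\langle u,v\rangle=\E(u\overline v)$. Then
$$
\langle e_z,e_{s^*}\rangle=K(z-s),\qquad\text{and in particular}\qquad\langle e_z,e_{z^*}\rangle=1.
$$
Define an operator $A$ on $H$ by $Av:=\sum_{z\in\cZ}\langle v,e_{z^*}\rangle e_z$. Taking the adjoint exchanges $z$ and $z^*$, so $A$ is self-adjoint. For every operator $B$ on $H$ we have
\begin{equation}\label{Eq:Trace}
\tr(BA)=\sum_{z\in\cZ}\langle Be_z,e_{z^*}\rangle.
\end{equation}
The case $B=A$ gives $\tr(A^2)=\sum_{z,s\in\cZ}K(z-s)K(s-z)=S$, so $S$ is real.

Suppose that $R$ is an orthogonal projection whose range contains $e_z+e_{z^*}$, and put $R^\perp:=\mathrm{Id}-R$. Then $R^\perp e_{z^*}=-R^\perp e_z$, and therefore
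\begin{equation}\label{Eq:Projection}
\langle Re_z,e_{z^*}\rangle=1-\langle R^\perp e_z,R^\perp e_{z^*}\rangle=1+\|R^\perp e_z\|^2\geq1.
\end{equation}
Let $P$ and $Q$ be the orthogonal projections onto
$$
\operatorname{Span}\{e_z+e_{z^*}:z\in\cZ\}\qquad\text{and}\qquad\operatorname{Span}\{e_z+e_{z^*}:z\in\cZ'\},
$$
respectively, and take $B:=P+(t-1)Q$. If $z\in\cZ'$, then \eqref{Eq:Projection} applies to both $P$ and $Q$, so $\langle Be_z,e_{z^*}\rangle\geq t$. For each of the other $n$ elements, \eqref{Eq:Projection} applies to $P$, while $\langle Qe_z,e_{z^*}\rangle\geq0$ because $z^*=z$. Thus $\langle Be_z,e_{z^*}\rangle\geq1$ for these elements. By \eqref{Eq:Trace},
$$
\tr(BA)\geq n+t(N-n).
$$
Since $PQ=QP=Q$, we have $B^2=P+(t^2-1)Q$. The ranks of $P$ and $Q$ are at most $n+d$ and $d$, so
$$
\tr(B^2)\leq n+t^2d.
$$
Finally, $A-B$ is self-adjoint, so its square has non-negative trace. Hence
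\[
S=\tr(A^2)\geq2\tr(BA)-\tr(B^2)\geq n+2t(N-n)-t^2d.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}

Let $T$ be large, and let $\cZ_T$ be the multiset of non-trivial zeros with $0<\gamma\leq T$. It is symmetric by the functional equation. Recall that $w(z)=4/(4-z^2)$. We quote Montgomery's theorem in the unconditional form published by Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh, with the Fourier transform written out.\footnote{An error term in the pointwise form of their theorem was corrected in \cite{BGST25}. The integrated form quoted here is unaffected.}

\begin{lem}[{\cite[Lemma 5]{BGST24}}]\label{Lem:PairCorrelation}
Let $r\in L^1(\R)$ be real, even and supported in $[-1,1]$, with $r(\alpha)=r(0)+O(|\alpha|)$ as $\alpha\to0$. Then
\begin{multline*}
\sum_{\rho,\rho'\in\cZ_T}w(\rho-\rho')\int_{-1}^1r(\alpha)T^{\alpha(\rho-\rho')}\,d\alpha\\
=\left(r(0)+\int_{-1}^1|\alpha|r(\alpha)\,d\alpha+O_r\left(\frac1{\sqrt{\log T}}\right)\right)\frac{T}{2\pi}\log T.
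\end{multline*}
\end{lem}

We now show that, for the Montgomery--Taylor choice of $r$, the left hand side is exactly a sum of the kind considered in Proposition~\ref{Pro:Key}. The kernel will depend on $T$. This does no harm, since $r$ is fixed and \eqref{Eq:Key} holds for every admissible kernel.

\begin{lem}\label{Lem:Kernel}
For each large $T$ there is an admissible kernel $K_T$ such that
$$
\sum_{\rho,\rho'\in\cZ_T}K_T(\rho-\rho')^2=\left(2-C_0+O\left(\frac1{\sqrt{\log T}}\right)\right)N(T),
$$
where the implied constant is absolute.
\end{lem}

\begin{proof}
Let $I=[-1/2,1/2]$, and let $f$ be the even probability density given by
$$
f(u):=\frac{\cos(\sqrt2u)}{\sqrt2\sin(1/\sqrt2)}\quad\text{for }u\in I,\qquad f(u):=0\quad\text{for }u\notin I.
$$
Take independent random variables $U,Y_1,Y_2$, where $U$ has density $f$ and $Y_1,Y_2$ are standard real Gaussians. Put
$$
X:=U\log T+\frac{Y_1Y_2}{2}\qquad\text{and}\qquad K_T(z):=\E\big(e^{zX}\big).
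$$
Changing the signs of $U$ and $Y_1$ shows that $X$ and $-X$ have the same law. For $|\re z|\leq1$ we have $|e^{zY_1Y_2/2}|\leq e^{(Y_1^2+Y_2^2)/4}$, which has finite expectation. As $U$ is bounded, $K_T$ is admissible. Integrating first over $Y_1$, and noting that $\re(1-z^2/4)\geq3/4$, we find
$$
\E\big(e^{zY_1Y_2/2}\big)=\E\big(e^{z^2Y_2^2/8}\big)=\frac1{\sqrt{2\pi}}\int_{\R}e^{-(1-z^2/4)y^2/2}\,dy=\left(1-\frac{z^2}{4}\right)^{-1/2}.
$$
The square of the right hand side is $w(z)$. Writing $r:=f*f$ for the convolution, we conclude by independence that
\begin{equation}\label{Eq:Square}
K_T(z)^2=w(z)\left(\int_If(u)T^{uz}\,du\right)^2=w(z)\int_{-1}^1r(\alpha)T^{\alpha z}\,d\alpha.
\end{equation}
The function $r$ is real, even and supported in $[-1,1]$. Since $f$ has bounded variation, we also have $|r(\alpha)-r(0)|\leq\|f\|_\infty\int_\R|f(u+\alpha)-f(u)|\,du\ll|\alpha|$. So Lemma~\ref{Lem:PairCorrelation} applies to $r$.

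It remains to compute the main term. Its value is due to Montgomery and Taylor \cite{Mo75}, and we verify it by the short calculation found in \cite{Wan26a,CZ26,Ye26}. Since $f$ is even,
$$
r(0)+\int_{-1}^1|\alpha|r(\alpha)\,d\alpha=\int_If(u)G(u)\,du,
$$
where $G(u):=f(u)+\int_I|u-v|f(v)\,dv$. The function $G$ is even and continuous on $I$, and $G''=f''+2f=0$ in the interior of $I$. Hence $G$ is constant on $I$, and the integral equals
$$
G(1/2)=f(1/2)+\int_I\left(\frac12-v\right)f(v)\,dv=\frac1{\sqrt2}\cot\left(\frac1{\sqrt2}\right)+\frac12=2-C_0.
$$
The result now follows from \eqref{Eq:Square}, Lemma~\ref{Lem:PairCorrelation} and \eqref{Eq:RvM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We apply Proposition~\ref{Pro:Key} to $\cZ_T$ and $K_T$, and drop $T$ from the notation for the counting functions. Thus $n=\Ns$. Put $M:=N-n$ and $\Delta:=S-N$. Lemma~\ref{Lem:Kernel} gives
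\begin{equation}\label{Eq:Delta}
\Delta=\left(1-C_0+O\left(\frac1{\sqrt{\log T}}\right)\right)N,
\end{equation}
and \eqref{Eq:Key} becomes
\begin{equation}\label{Eq:KeyZeta}
\Delta\geq(2t-1)M-t^2d\qquad(t\geq1).
\end{equation}
Let $b:=N-N_{s\cup0}$, which counts with multiplicity the zeros that are both multiple and off the line. Each of the $d$ sets $\{\rho,\rho^*\}$ accounts for at least two of the $M$ zeros in $\cZ_T'$, and for at least four if $\rho$ is multiple and off the line. So, as in \cite[Section 4]{CZ26}, we have $d\leq(M-b)/2+b/4$, that is,
\begin{equation}\label{Eq:Count}
M-2d\geq b/2\geq0.
\end{equation}

Taking $t=2$ in \eqref{Eq:KeyZeta} gives $\Delta\geq3M-4d$. By \eqref{Eq:Count}, this implies both $\Delta\geq M+b$ and $\Delta\geq2(M-d)$. Therefore
\begin{align*}
\Ns&=N-M\geq N-\Delta,\\
N_d&\geq n+d=N-(M-d)\geq N-\Delta/2,\\
N_s+N_0&=\Ns+N_{s\cup0}=2N-(M+b)\geq2N-\Delta.
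\end{align*}
Next take $t=2+\sqrt2$, for which $2t-1=t^2/2=3+2\sqrt2$. Then \eqref{Eq:KeyZeta} and \eqref{Eq:Count} give $\Delta\geq(3+2\sqrt2)(M-2d)\geq(3+2\sqrt2)b/2$, and so
$$
N_{s\cup0}=N-b\geq N-\frac{2\Delta}{3+2\sqrt2}.
$$
Inserting \eqref{Eq:Delta} in these four bounds proves the theorem, because
\[
1-\frac{1-C_0}{2}=C_1\qquad\text{and}\qquad1-\frac{2(1-C_0)}{3+2\sqrt2}=C_2.\qedhere
\]
\end{proof}

\end{document}
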